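\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Zeno effect and residual relaxation of a monitored qubit\\ at arbitrary coupling to its environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a qubit monitored by a point contact and coupled linearly to a Gaussian environment. We derive Bloch-type equations with an explicit error bound, in which the small parameter is supplied by the measurement and not by weak coupling. The bound survives removal of the ultraviolet cutoff, and it is uniform in time if the bath correlations have an integrable tail. Under a mild condition on these correlations, we prove that the measurement freezes the qubit if and only if the transverse noise spectrum has zero mean at high frequencies. Otherwise this mean sets the residual relaxation rate. For a bath of finite bandwidth we obtain the exact asymptotic Zeno time, which differs from the golden-rule value.
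\end{abstract}
\maketitle

During readout a qubit is disturbed by both its detector and its environment. A sufficiently strong detector alone would hold the qubit in one of the measured states, which is the Zeno effect~\cite{ms}. Gurvitz, Fedichkin, Mozyrsky and Berman~\cite{gfmb} asked whether this survives relaxation. For a zero-temperature bath with a flat spectrum and rotating-wave coupling, they found that a symmetric qubit has the dwell time
\begin{equation}
\tau_Z^{-1}=\Gamma_r/2+8\Omega_0^2/\Gamma_d .
\label{old}
\end{equation}
Here $\Omega_0$ is the tunneling amplitude, $\Gamma_r$ the relaxation rate and $\Gamma_d$ the decoherence rate due to the detector. They concluded that no measurement localizes the qubit. Their bath, however, is Markovian, while a strong detector probes the bath at arbitrarily short times.

Memory of the bath has been treated in several ways. Lowest-order perturbation theory gives the decay rate as an overlap of the bath spectrum with the measurement-broadened qubit line~\cite{kk}, a formula used to describe readout experiments~\cite{thor}. Special models with a single excitation can be solved exactly~\cite{eg,xu,chen}. For projections onto one state of the entire system, which reset the bath, freezing is equivalent to a tail condition on the energy distribution~\cite{aeg}. Rigorous strong-damping limits are known for finite-dimensional systems~\cite{burg}. Related theorems on ultrastrong coupling~\cite{mm} and dynamical decoupling~\cite{hahn} allow a boson field, but require finite total noise power and so exclude flat spectra. Finally, master equations for Gaussian baths have rigorous error bounds~\cite{ml,nr,an}. These are controlled by the product of the coupling rate and the bath correlation time, and do not improve as $\Gamma_d$ grows.

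In this Letter we treat strong measurement without a Born, Markov or rotating-wave approximation for the bath, at any temperature. The main result is the bound (\ref{main}), which says how accurate the overlap formula is to all orders in the coupling. It yields the necessary and sufficient condition (\ref{crit}) for localization. We then obtain the decay law (\ref{law}) on the much longer Zeno time scale, where the overlap formula fails.

As in Ref.~\cite{gfmb}, the qubit is an electron in two dots, with $\sigma_z=|1\rangle\langle1|-|2\rangle\langle2|$. In the interaction picture of the bath,
\begin{equation}
H(t)=H_0+\sum_{a=x,y,z}\sigma_aB_a(t),
\end{equation}
where $H_0$ is any qubit Hamiltonian, for instance $-\epsilon\sigma_z/2-\Omega_0\sigma_x$. The $B_a$ are Hermitian free boson fields in a stationary Gaussian state of zero mean, initially uncorrelated with the qubit. Their correlation functions are
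\begin{equation}
C_{ab}(\tau)=\langle B_a(\tau)B_b(0)\rangle
=\int\frac{d\omega}{2\pi}S_{ab}(\omega)e^{-i\omega\tau}.
\end{equation}
We keep a cutoff, so that $C_{ab}(0)$ is finite, and remove it later. The point contact is taken in the large-bias limit of Ref.~\cite{gfmb}, in which it only damps coherences. Our model is thus the following equation for the joint state $\chi$ of qubit and bath:
\begin{equation}
\dot\chi=-i[H(t),\chi]-\gamma Q\chi ,\qquad \gamma=\Gamma_d/2 .
\label{model}
\end{equation}
Here $Q\chi=(\chi-\sigma_z\chi\sigma_z)/2$ is the part of $\chi$ off-diagonal in the dot basis. We write $P=1-Q$ and $\rho=\Tr_B\chi$.

We shall compare $\rho$ with the solution of the Bloch-type equation $\dot{\bar\rho}=\cL\bar\rho$, where $\cL=-\gamma Q+\cR$ and
\begin{align}
\cR\rho={}&-i\Big[H_0+\sum_{ab}\Delta_{ab}\sigma_a\sigma_b,\rho\Big]\nonumber\\
&+\sum_{ab}\Gamma_{ab}\big(\sigma_b\rho\sigma_a-\tfrac12\{\sigma_a\sigma_b,\rho\}\big),
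\label{bloch}\\
\Gamma_{ab}={}&\int\frac{d\omega}{\pi}\frac{\gamma S_{ab}}{\gamma^2+\omega^2},\quad
\Delta_{ab}=-\int\frac{d\omega}{2\pi}\frac{\omega S_{ab}}{\gamma^2+\omega^2}.\nonumber
\end{align}
This is a Lindblad equation with overlap rates of the type introduced in Ref.~\cite{kk}. The bath empties the two dots at the rates $W_{1,2}=\Gamma_{xx}+\Gamma_{yy}\mp2\,\mathrm{Im}\,\Gamma_{xy}$. We put $W=W_1+W_2$.

Superoperators are measured in the diamond (completely bounded trace) norm, and $R=\|\cR\|$. Note that $R$ contains only the renormalized Hamiltonian. For an observation time $T$ with $1/\gamma\le T\le\infty$, define
\begin{gather}
K=\int_0^\infty c(\tau)w(\tau)\,d\tau,\qquad c=4\sum_{ab}|C_{ab}|,\label{K}\\
w(\tau)=\min\{\sqrt{\gamma\tau},\,1,\,e^{-\gamma(\tau-T)}\}.\nonumber
\end{gather}
Our main result is the following. \emph{Suppose that $R+14K\le\gamma/2$ and that the electron starts in either dot. Then for all $t\le T$}
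\begin{equation}
\begin{split}
&|\rho_{11}(t)-\bar\rho_{11}(t)|\le\delta,\\
&\delta=\frac K\gamma\Big[2+(5R+8K)\min\Big(T,\frac2W\Big)\Big].
\end{split}
\label{main}
\end{equation}
For comparison, Refs.~\cite{ml,nr} bound the error per unit time by a multiple of $\int c\,d\tau\int\tau c\,d\tau$. Here it is of order $K(R+K)/\gamma$. No correlation time enters, and the weight $w$ tolerates the short-time singularity of a wide band.

To prove Eq.~(\ref{main}) it suffices to take $T$ finite, since $K$ and $\delta$ increase with $T$. By Wick's theorem, tracing out the bath replaces the propagator by the time-ordered exponential~\cite{fv} of
\begin{equation}
\int du\,\cL_0(u)+\sum_\mu\iint_{u>u'}\!du\,du'\,c_\mu(u-u')X_\mu(u)Y_\mu(u').
\label{fv}
\end{equation}
Here $\cL_0=-\gamma Q-i[H_0,\cdot\,]$, and the time arguments of superoperators only indicate their order. For $\mu=(a,b,\pm)$ we have $X_\mu=\frac12[\sigma_a,\cdot\,]$, while $Y_\mu$ multiplies by $\sigma_b$ from the left ($+$) or from the right ($-$). The coefficients are $c_{ab+}=-2C_{ab}$ and $c_{ab-}=2C_{ab}^*$. Thus $\|X_\mu\|,\|Y_\mu\|\le1$, $\sum_\mu|c_\mu|=c$, and
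\begin{equation}
\cL=\cL_0+\sum_\mu X_\mu Y_\mu\!\int_0^\infty\! c_\mu e^{-\gamma\tau}d\tau,
\quad PX_\mu P=0 .
\label{alg}
\end{equation}
Since $c$ is bounded and continuous, the series generated by Eq.~(\ref{fv}) converges absolutely and may be differentiated term by term.

Now interrupt the evolution (\ref{model}), at finitely many ordered times in $[0,T]$, by qubit superoperators of norm at most one. We call these \emph{insertions}, their list a \emph{history}, and the trace of the resulting operator a \emph{correlator}, written $\langle\cdots\rangle$. The evolution (\ref{model}) is completely positive and trace preserving. Hence every correlator is bounded by one, however many insertions it has.

Let $A$ be inserted at time $s$. Moving $s$ past a vertex of Eq.~(\ref{fv}) produces a commutator, so that
\begin{align}
\partial_s\langle A(s)\rangle&=\langle[A,\cL_0](s)\rangle\nonumber\\
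&+\sum_\mu\int_0^s\!d\tau\,c_\mu(\tau)\langle[A,X_\mu](s)\,Y_\mu(s-\tau)\rangle\nonumber\\
&+\sum_\mu\int_0^{T-s}\!\!\!d\tau\,c_\mu(\tau)\langle X_\mu(s+\tau)[A,Y_\mu](s)\rangle .
\label{eom}
\end{align}
The other insertions are held fixed and are not shown. Likewise, after its last insertion the reduced operator $\rho(t)$ of any history obeys
\begin{equation}
\dot\rho=\cL_0\rho+\sum_\mu\int_0^t d\tau\,c_\mu(\tau)X_\mu\rho_\mu(t,\tau),
\label{exact}
\end{equation}
where $\rho_\mu(t,\tau)$ has the extra insertion $Y_\mu$ at time $t-\tau$. This identity is also the starting point of Refs.~\cite{nr,an}. Instead of iterating it, we close an inequality for all correlators at once.

Let $M$ be the smallest number, not less than 2, with the following property: displacing one insertion by $h$, without passing another, changes any correlator by at most $M\sqrt{\gamma h}$. It is finite, because Eq.~(\ref{eom}) is bounded by $2\|\cL_0\|+4\int_0^Tc\,d\tau$ for every history. The first step is to show that $M=2$, whatever the cutoff.

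Using Eq.~(\ref{alg}) and $[A,XY]=[A,X]Y+X[A,Y]$, we write Eq.~(\ref{eom}) as $\langle[A,\cL](s)\rangle+\xi_-+\xi_+$, where
\begin{align}
\xi_-=\sum_\mu\int_0^\infty\! d\tau\,c_\mu(\tau)\big\{&\langle[A,X_\mu](s)Y_\mu(s-\tau)\rangle\nonumber\\
&-e^{-\gamma\tau}\langle([A,X_\mu]Y_\mu)(s)\rangle\big\}.
\end{align}
The term $\xi_+$ is built in the same way from the last line of Eq.~(\ref{eom}). Terms with an insertion outside $[0,T]$ are set to zero. Let $d_-$ and $d_+$ be the distances from $s$ to the preceding and following insertions, or to the ends of $[0,T]$ if there are none. Since $\|[A,X_\mu]\|\le2$, one half of the braces is bounded as follows.

(i) For $\tau<\min(d_-,1/\gamma)$, the insertion $Y_\mu$ is displaced without passing another, and $1-e^{-\gamma\tau}\le w$. The bound is $(M+1)w$.

(ii) For $d_-\le\tau\le1/\gamma$, the trivial bound 2 is at most $2w/\sqrt{\gamma d_-}$.

(iii) For $1/\gamma<\tau\le T$, the trivial bound equals $2w$. For $\tau>T$ only the second term remains, and it is at most $w$.

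The same cases apply to $\xi_+$, so that
\begin{equation}
|\xi_\pm|\le2K\big[M+1+2(\gamma d_\pm)^{-1/2}\big].
\end{equation}
Also $\|[A,\cL]\|\le\gamma+2R$, because $\|Q-\frac12\|=\frac12$. We integrate over a displacement $h\le1/\gamma$, on which $\int(\gamma d_\pm)^{-1/2}ds\le2\sqrt{\gamma h}/\gamma$. For $h>1/\gamma$ we use the trivial bound. This gives
\begin{equation}
M\le\max\Big\{2,\;1+\frac{2R+(4M+20)K}{\gamma}\Big\}.
\end{equation}
If $M>2$, the second entry is at most $1+M(R+14K)/\gamma\le1+M/2<M$, a contradiction. Therefore $M=2$.

Equation (\ref{exact}) can now be written as $\dot\rho=\cL\rho+\xi$, with
\begin{equation}
\xi=\sum_\mu\int_0^\infty\! d\tau\,c_\mu(\tau)X_\mu\{\rho_\mu(t,\tau)-e^{-\gamma\tau}Y_\mu\rho(t)\}.
\label{xi}
\end{equation}
The trace norm of the braces is obtained by adding a final insertion $\rho\mapsto O\rho$ with $\|O\|\le1$. Cases (i)--(iii) then give, for any history whose last insertion is at time $s$,
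\begin{equation}
\|\xi(t)\|_1\le K\big\{3+2[\gamma(t-s)]^{-1/2}\big\}.
\label{xib}
\end{equation}
We integrate $Q\dot\rho=-\gamma Q\rho+Q(\cR\rho+\xi)$ and use $\int_0^xe^{y-x}y^{-1/2}dy\le2\min(\sqrt x,1)$. With $\rho(s)$ taken just after the insertion, the result is
\begin{equation}
\|Q\rho(t)-e^{-\gamma(t-s)}Q\rho(s)\|_1\le\frac{R+7K}{\gamma}\,w(t-s).
\label{Qb}
\end{equation}

The remainder (\ref{xib}) is not small. The second step is to show that its diagonal part is. Take a history ending at time $t_0$ with a projection onto one dot, $\Pi_j\rho=|j\rangle\langle j|\rho|j\rangle\langle j|$. Equation (\ref{main}) is the case $t_0=0$. Since $Q\rho(t_0)=0$, Eqs.~(\ref{xib}) and (\ref{Qb}) give
\begin{equation}
\|\dot\rho(t)\|_1\le2R+10K+2K[\gamma(t-t_0)]^{-1/2}.
\label{slow}
\end{equation}
By Eq.~(\ref{alg}), $PX_\mu=PX_\mu Q$. Hence only the off-diagonal part of the braces in Eq.~(\ref{xi}) contributes to $P\xi$.

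For $\tau<t-t_0$ we apply Eq.~(\ref{Qb}) to $\rho_\mu$. Up to an error $(R+7K)w/\gamma$, this off-diagonal part equals
\[
e^{-\gamma\tau}QY_\mu[\rho(t-\tau)-\rho(t)].
\]
By Eq.~(\ref{slow}), the norm of this expression is at most $e^{-x}[(2R+10K)x+4K\sqrt x]/\gamma$ with $x=\gamma\tau$. Since $xe^{-x}\le\frac12\min(\sqrt x,1)$, it does not exceed $(R+9K)w/\gamma$.

For $t-t_0<\tau\le t$, the last insertion of $\rho_\mu$ is $\Pi_j$, so $\|Q\rho_\mu\|_1\le(R+7K)w(\tau)/\gamma$. For $\tau>t$ we have $\rho_\mu=0$. In both ranges the second term in the braces is bounded by $e^{-\gamma\tau}$. Altogether
\begin{equation}
\|P\xi(t)\|_1\le\frac{2K(R+8K)}{\gamma}+\int_{t-t_0}^\infty c(\tau)e^{-\gamma\tau}d\tau .
\label{Pb}
\end{equation}
The integral of the last term over $t_0\le t\le T$ is at most $\int c\,\min(\tau,T)e^{-\gamma\tau}d\tau\le K/2\gamma$.

The third step is to propagate these errors. Let $\bar\rho(t_0)=\rho(t_0)$, and write $e^{\cL^\dagger r}\sigma_z=n_0(r)+\mathbf n(r)\cdot\boldsymbol\sigma$. Since $\Tr\xi=0$,
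\begin{equation}
2(\rho_{11}-\bar\rho_{11})(t)=\int_{t_0}^t du\,\Tr[\mathbf n(t-u)\cdot\boldsymbol\sigma\,\xi(u)].
\label{duh}
\end{equation}
The vector $\mathbf n$ obeys $\dot{\mathbf n}=-\gamma\mathbf n_\perp-N\mathbf n$, where $\mathbf n_\perp=(n_x,n_y,0)$ and $N$ is a real matrix with $N_{zz}=W\le\|N\|\le R$. Its symmetric part is nonnegative, because $e^{\cR r}$ maps the Bloch ball into itself. Consequently $\mathbf n\cdot N\mathbf n\ge Wn_z^2/2-R|\mathbf n_\perp|^2$. With $R\le\gamma/2$ this gives the first of the bounds
\begin{equation}
|\mathbf n(r)|\le e^{-Wr/2},\qquad|\mathbf n_\perp(r)|\le\frac{4R}{3\gamma}e^{-Wr/2}.
\end{equation}
The second follows from the first by integrating the equation for $\mathbf n_\perp$. In Eq.~(\ref{duh}) we use Eq.~(\ref{Pb}) for the term with $n_z$ and Eq.~(\ref{xib}) for the term with $\mathbf n_\perp$. Putting $\Theta=\min(T,2/W)$, we find that $2|\rho_{11}-\bar\rho_{11}|$ is at most
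\[
\frac{2K(R+8K)}{\gamma}\Theta+\frac K{2\gamma}+\frac{4RK}{3\gamma}\Big(5\Theta+\frac4\gamma\Big)\le2\delta .
\]
This proves Eq.~(\ref{main}). It also proves the same bound, for the unnormalized conditional state, after any history that ends with a projection.

We can now decide when the measurement localizes the electron. Consider a family of baths labeled by a cutoff $\Lambda$. Assume that for some reference rate $\gamma_0$, and for all $\Lambda$,
\begin{equation}
c\le c_*,\quad\int_0^\infty\!\sqrt\tau\,e^{-\gamma_0\tau}c_*\,d\tau<\infty,\quad R(\gamma_0)\le R_0,
\label{class}
\end{equation}
with $c_*(\tau)$ and $R_0$ independent of $\Lambda$. The last condition means that the rates at $\gamma_0$ stay finite and that the level shift is absorbed in $H_0$. The class (\ref{class}) contains every fixed bath of finite noise power. It contains spectra of uniformly bounded variation, for which $c_*\propto1/\tau$. It also contains $S\propto\omega^\alpha e^{-\omega/\Lambda}$ on $\omega>0$ with $-1<\alpha<1/2$, for which $c_*\propto\tau^{-1-\alpha}$.

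Fix $T<\infty$ and let $\gamma\to\infty$. The function $w/\sqrt\gamma$ tends to zero and is bounded by $\sqrt\tau\,e^{\gamma_0(T-\tau)}$. By dominated convergence $K=o(\sqrt\gamma)$. In the same way, Eq.~(\ref{alg}) gives
\[
R\le R_0+\int c_*\,e^{-\gamma_0\tau}\min(1,\sqrt{\gamma\tau})\,d\tau=o(\sqrt\gamma).
\]
Thus, \emph{at any coupling strength}, the hypothesis of Eq.~(\ref{main}) is eventually met and $\delta\to0$. Moreover $\|Q\bar\rho\|_1\le R/\gamma$, so that $\dot{\bar\rho}_{11}=-W_1\bar\rho_{11}+W_2\bar\rho_{22}$ up to $R^2/\gamma\to0$. Let $p_j(t)$ be the probability that an electron prepared in dot $j$ is found in the other dot. We obtain
\begin{equation}
p_j(t)=\frac{W_j}{W}\big(1-e^{-Wt}\big)+o(1),
\label{rate}
\end{equation}
uniformly in $t\le T$ and in $\Lambda$. (For $W=0$ the first term is zero.) Equation (\ref{rate}) therefore holds for any order of the limits in $\gamma$ and $\Lambda$.

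Let us remove the cutoff first, with $S_{xx}+S_{yy}$ increasing to a limit. A fixed bath is a special case. For the limiting spectrum put
\[
m(E)=\frac1E\int_{-E}^{E}[S_{xx}(\omega)+S_{yy}(\omega)]\,d\omega .
\]
Restricting the integral for $W$ to $|\omega|\le\gamma$ gives $W\ge m(\gamma)/\pi$. Integrating it by parts gives
\[
W=\frac4\pi\int_0^\infty\frac{x^2\,m(\gamma x)}{(1+x^2)^2}\,dx .
\]
This weight has unit integral, and any fixed range of $\gamma x$ contributes $O(\gamma^{-3})$. Hence $W\to m(\infty)$ whenever that limit exists. Since $p_1+p_2=1-e^{-Wt}+o(1)$, \emph{the measurement freezes the electron in both dots if and only if}
\begin{equation}
\lim_{E\to\infty}m(E)=0 .
\label{crit}
\end{equation}
If $0<m(\infty)<\infty$, the qubit relaxes at exactly this rate. If $m(\infty)=\infty$, as for $0<\alpha<1/2$ above, it forgets its initial position in a vanishing time. The longitudinal noise and the renormalized qubit parameters do not enter the criterion.

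Consider now the model of Ref.~\cite{gfmb}. Its coupling is $Lb^\dagger+L^\dagger b$, where $L$ takes the excited qubit state to the ground state. Let $C(\tau)=\langle b(\tau)b^\dagger\rangle$ have the spectrum $\Gamma(\omega)$. Then $c\le6|C|$. Equation (\ref{bloch}) becomes the Bloch equation of Ref.~\cite{gfmb}, with a shifted level splitting and with $\Gamma_r$ replaced by
\begin{equation}
\Gamma_{\rm eff}=\int\frac{d\omega}{\pi}\frac{\gamma\,\Gamma(\omega)}{\gamma^2+\omega^2}.
\end{equation}
For a Lorentzian of height $\Gamma_r$ and width $\Lambda\to\infty$, we have $K=O(\Gamma_r\sqrt{\gamma/\Lambda})\to0$, and Eq.~(\ref{old}) is recovered. That spectrum, however, contains bosons of arbitrarily negative energy. A flat band of positive energies is described by
\[
\Gamma(\omega)=\Gamma_r(1-e^{-\omega/\omega_0})e^{-\omega/\Lambda},\qquad\omega>0 .
\]
Here $|C|\le(\Gamma_r/2\pi)\min(1/\tau,1/\omega_0\tau^2)$. For $\gamma\ge\omega_0$ this gives $K\le\Gamma_r[3+\ln(\gamma/\omega_0)]$, for every $\Lambda$ and even for $T=\infty$. At fixed renormalized splitting $R=O(\ln\gamma)$. Hence $\delta=O(\gamma^{-1}\ln^2\gamma)$ for all times and all $\Lambda\ge\gamma$.

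In the range $\omega_0\ll\gamma\ll\Lambda$ only half of the broadened line overlaps the band, and $\Gamma_{\rm eff}\to\Gamma_r/2$. The Zeno effect is thus absent for positive energies as well, but the first term of Eq.~(\ref{old}) becomes $\Gamma_r/4$. For $\gamma\gg\Lambda\gg\omega_0$ we have $\Gamma_{\rm eff}\simeq\Gamma_r\Lambda/\pi\gamma$, and the Zeno effect returns.

In this last regime the electron escapes after a time of order $\gamma$, at which $\delta$ is no longer small if the coupling is strong. We now solve this case exactly. Fix $H_0$ and any bath with $c$ bounded and integrable. Put $V=B_x+iB_y$, $v=\langle2|H_0|1\rangle$ and
\begin{gather}
\lambda_a=2\int_0^\infty\mathrm{Im}\,C_{az}(\tau)\,d\tau,\qquad\lambda=\lambda_x+i\lambda_y,\nonumber\\
\kappa_1=2\langle V^\dagger V\rangle+2|v+\lambda|^2,\nonumber\\
\kappa_2=2\langle VV^\dagger\rangle+2|v-\lambda|^2,
\end{gather}
where the averages refer to the free bath. \emph{If $\kappa=\kappa_1+\kappa_2>0$ and the electron starts in the first dot, then as $\gamma\to\infty$}
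\begin{equation}
\rho_{11}(t)=\frac{\kappa_2}{\kappa}+\frac{\kappa_1}{\kappa}e^{-t/\tau_Z}+o(1),\qquad\tau_Z=\frac\gamma\kappa,
\label{law}
\end{equation}
\emph{uniformly for all $t\ge0$.}

To show this we return to Eq.~(\ref{exact}), whose last term is now bounded. For a history with last insertion at $s$ it gives $Q\rho(t)=O(e^{-\gamma(t-s)}+1/\gamma)$. We apply this to $\rho$ and to $\rho_\mu$, and use $P\cL_0P=PX_\mu P=0$ and $\int ce^{-\gamma\tau}d\tau=O(1/\gamma)$. The same estimate then follows for $P\dot\rho$, so that
\begin{equation}
\rho(t)=P\rho(s)+O\big(e^{-\gamma(t-s)}+(1+t-s)/\gamma\big).
\label{frozen}
\end{equation}
Thus insertions $A$ made at fixed distinct positive lags before a time $u$ act, in the limit, as $PAP$ on the state at time $u$. This holds uniformly in $u$.

Next we compute the moments of the field. Define
\[
F_a(\tau)\rho=-i\sum_b[C_{ab}(\tau)\sigma_b\rho-C^*_{ab}(\tau)\rho\sigma_b].
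\]
Let $t,t'\ge u$. By Wick's theorem, $\Tr_B[B_a(t)\chi(u)]$ is the reduced operator at time $u$ with $F_a(t-s)$ inserted at $s$, integrated over $0<s<u$. Similarly, $\Tr_B[B_a(t)B_b(t')\chi(u)]$ is $C_{ab}(t-t')\rho(u)$ plus a double integral with two such insertions. Since $\|F_a\|\le c$, both moments are uniformly bounded. Furthermore $PF_a(\tau)P\rho=2\,\mathrm{Im}\,C_{az}(\tau)\,\sigma_zP\rho$. Let $\gamma,u\to\infty$ and $t-u,\,t'-u\to0$. Equation (\ref{frozen}) and dominated convergence give
\begin{align}
\Tr_B[B_a\chi]&=\lambda_a\sigma_zP\rho+o(1),\nonumber\\
\Tr_B[B_aB_b\chi]&=[C_{ab}(0)+\lambda_a\lambda_b]P\rho+o(1).
\label{mom}
\end{align}
Finally, eliminating $Q\chi$ from Eq.~(\ref{model}) yields the exact relation
\[
\dot\rho_{11}=-\!\int_0^t\!du\,e^{-\gamma(t-u)}\Tr\big\{[H(u),[H(t),|1\rangle\langle1|]]\chi(u)\big\}.
\]
It shows that $\dot\rho_{11}=O(1/\gamma)$ at all times, so the interval $t\le\sqrt\gamma$ is negligible. At later times Eq.~(\ref{mom}) applies, and only the diagonal blocks of the double commutator contribute. At $u=t$ they are $2(v+V)^\dagger(v+V)$ and $-2(v+V)(v+V)^\dagger$. Hence $\gamma\dot\rho_{11}=-\kappa_1\rho_{11}+\kappa_2\rho_{22}+o(1)$, uniformly for $t\ge\sqrt\gamma$. Integration gives Eq.~(\ref{law}).

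The quantity $\pm\lambda$ is the static field that the frozen electron builds up in the bath, and it adds to the tunneling amplitude. Terms of this kind are familiar from modified Redfield theory and its strong-decoherence extension~\cite{zhang,trush}. In the model of Ref.~\cite{gfmb}, with $\Gamma(0)=0$,
\[
\lambda=\frac{\epsilon\,\Omega_0}{\epsilon^2+4\Omega_0^2}\int_0^\infty\frac{d\omega}{2\pi}\frac{\Gamma(\omega)}{\omega}.
\]
Equation (\ref{bloch}) misses this term. Indeed $\gamma\Gamma_{ab}\to2C_{ab}(0)$ and $\Delta_{ab}\to0$, so eliminating $Q\bar\rho$ gives Eq.~(\ref{law}) with $\lambda=0$. The true escape rate therefore differs from the golden-rule one by $2(|\lambda|^2+2\,\mathrm{Re}\,v^*\lambda)/\gamma$.

This also shows that the error rate in Eq.~(\ref{main}) has the best possible order. Take $\epsilon=0$ and a coupling $g(\sigma_x+\sigma_z)B$ with $\lambda\ne0$. As $\gamma\to\infty$ with $T\propto\gamma$, both $\lambda$ and $K$ are proportional to $g^2$, while $R\to2|v|$. The terms $K^2T/\gamma$ and $KRT/\gamma$ are then each attained up to a constant factor.

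It remains to connect these results with the detector signal. Let $I_j=eD_j$ be the current when dot $j$ is occupied. In the charge-resolved equations of Ref.~\cite{gfmb}, each electron crossing the point contact acts on the qubit as
\[
\sqrt{D_1D_2}+\sum_j\big(D_j-\sqrt{D_1D_2}\big)\Pi_j .
\]
Current correlators at distinct times are therefore combinations of correlators of the $\Pi_j$. We proved Eq.~(\ref{main}) after an arbitrary history ending with $\Pi_j$. Applying it $k$ times shows that a correlator of $k$ projections differs from its Bloch-equation value by at most $k\delta$. The constant term drops out of the current covariance, and the moduli of the other two coefficients add up to $|D_1-D_2|$. The covariance at any two distinct times in $[0,T]$ is thus given by Eq.~(\ref{bloch}) to within $4(I_1-I_2)^2\delta$. When $\delta$ is small, the residual rate can be read from its decay. This estimate is pointwise in time and does not by itself control the noise at zero frequency.

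In summary, strong measurement makes Bloch-type equations accurate for a Gaussian environment at any coupling, with the error (\ref{main}). For baths in the class (\ref{class}), the mean transverse noise at high frequencies alone decides whether the qubit is localized. The conclusion of Ref.~\cite{gfmb} holds when this mean is positive, with half the residual rate if the band has only positive energies. For finite noise power and integrable correlations the qubit is localized for the time $\gamma/\kappa$. Spectra that grow as $\omega^{1/2}$ or faster with no cutoff, and detectors at finite bias, are not covered.

\end{document}
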